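\documentclass[a4paper, leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{recall}[theorem]{Recall}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\D}{\mathcal{D}}

\title{On the optimal regularity of classical solutions to Hamilton--Jacobi equations with nonconvex Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
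We show that one saddle point of the Hamiltonian is enough to produce a $C^1$ solution of the Hamilton--Jacobi equation whose gradient is not H\"older continuous.
In two space dimensions, under a third order nonlinearity condition, the gradient of every $C^1$ solution has modulus of continuity $1/\log(1/r)$, and this is optimal. At the next order of degeneracy there may be no modulus at all.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the regularity that the nonlinearity of a smooth Hamiltonian $H$ forces on the $C^1$ solutions of
\begin{equation}\label{eq:HJ}
\pd_t u+H(z,\nabla u)=0,\qquad z=(t,x)\in\R\times\R^d ,
\end{equation}
where $\nabla$ is the gradient in $x$. The question is whether $\nabla u$ must be better than continuous.

If $H$ is uniformly convex in $p$, then $\nabla u$ is locally Lipschitz, see \cite{Lions,Fathi,CS}. The graph of $\nabla u$ is invariant under the Hamiltonian flow, and in dynamics this estimate corresponds to the a priori inequalities of Birkhoff and Herman \cite{Herman1} for invariant Lagrangian tori.

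For $d=1$ convexity is not needed. When $H=H(p)$, the function $\pd_xu$ is a continuous solution of a scalar conservation law, and it is H\"older continuous as soon as $H$ is nonlinear of finite order \cite{Dafermos,CMP}. Ancona, Caravenna, Cliffe and Marconi \cite{ACCM} proved that nonlinearity alone also gives H\"older continuity for continuous isentropic solutions of scalar balance laws in any dimension.

For $d\geq2$ and indefinite $D_p^2H$, the a priori inequalities fail \cite{Herman1,Herman2}. The obvious obstruction is linear degeneracy. If $H=H(p)$ is affine on a segment $[p_0,p_0+\xi]$, with increment $\sigma$, then
\begin{equation}\label{eq:wave}
u=p_0\cdot x-tH(p_0)+\psi(\xi\cdot x-\sigma t)
\end{equation}
is a solution for every $\psi\in C^1(\R)$ with $0\le\psi'\le1$. This leaves the problem of what happens for a nonconvex Hamiltonian that is nonlinear along every line. We know of no earlier result on it: the nonconvex pathologies in \cite{Roos,TY}, for instance, concern viscosity solutions that are not $C^1$.

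\medskip
The results recalled above would lead one to expect H\"older continuity. We show first that it always fails.

\begin{theorem}\label{thm:saddle}
Let $H=H(p)$ be smooth, and let $D^2H(p_0)$ have a positive and a negative eigenvalue. Then there are $c>0$ and a $C^1$ solution of \eqref{eq:HJ} near the origin such that $\nabla u(0,0)=p_0$ and, for all small $r>0$,
\[
\max_{|x|\le r}|\nabla u(0,x)-p_0|\geq\frac{c}{\log(1/r)} .
\]
\end{theorem}

For analytic Hamiltonians this settles the question of H\"older regularity.

\begin{corollary}\label{cor:analytic}
Let $d\geq2$ and let $H:\R^d\to\R$ be real analytic. Every $C^1$ solution of \eqref{eq:HJ} has a gradient that is H\"older continuous near each point if and only if $H$ is strictly convex or strictly concave.
\end{corollary}

A weaker regularizing effect survives under the following condition, known in Nekhoroshev theory \cite{Nek} as three-jet nondegeneracy.

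\begin{assumption}\label{ass:3jet}
The dimension is $d=2$. At the point $(z_0,p_0)$ one has $\det D_p^2H<0$, and $D_p^3H[\xi,\xi,\xi]\neq0$ for every $\xi\neq0$ such that $D_p^2H[\xi,\xi]=0$.
\end{assumption}

Our main result is the following.

\begin{theorem}\label{thm:log}
Let $H=H(z,p)$ be smooth and satisfy Assumption~\ref{ass:3jet}. There are $\delta_0,C>0$ with the following property. If $0<\varrho\le\delta_0$, and $u\in C^1(B_\varrho(z_0))$ solves \eqref{eq:HJ} with $|\nabla u-p_0|\le\delta_0$, then
\[
|\nabla u(z)-\nabla u(z')|\le\frac{C}{\log\big(\varrho/|z-z'|\big)}\qquad\text{for }z\neq z'\in B_{\varrho/4}(z_0).
\]
If $H$ does not depend on $z$, every $\varrho>0$ is allowed.
\end{theorem}

By Theorem~\ref{thm:saddle}, this modulus is optimal for \emph{every} $H=H(p)$ satisfying Assumption~\ref{ass:3jet}. The constant does not depend on $u$, so the theorem gives local compactness of the corresponding invariant Lagrangian graphs. It thus replaces the Birkhoff--Herman inequalities in the indefinite case. We do not treat its analogue for $d\geq3$.

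Third order nonlinearity cannot be weakened to fourth order.

\begin{theorem}\label{thm:quartic}
Let $H_*(p)\defeq p_1p_2(1-|p|^2)+\frac18(p_1^4+p_2^4)$. There is a closed disc $B\subset\R^2$, centered at $0$, with the following property. Every smooth $H$ close enough to $H_*$ in $C^4(B)$ is affine on no segment of $B$, and admits the following solutions, with gradients in $B$.
\begin{itemize}
\item[(a)] For every modulus of continuity $\varpi$, a $C^1$ solution near the origin such that $|\nabla u(0,x)-\nabla u(0,0)|\geq\varpi(|x|)$ for all small $x$.
\item[(b)] A smooth solution on $\R\times\R^2$ that is not affine.
\item[(c)] A Lipschitz function that is a viscosity solution both forward and backward in time and is not differentiable at the origin.
\end{itemize}
\end{theorem}

Part (c) concerns the principle that a forward and backward solution is $C^1$, proved under convexity assumptions in \cite{BCJS}. Excluding \eqref{eq:wave} is not enough to save it.

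\medskip
In Section~\ref{S:saddle} we construct solutions from generating functions and prove Theorems~\ref{thm:saddle} and~\ref{thm:quartic}. We start there because the computations are explicit and show where the logarithm comes from.

In Section~\ref{S:log} we prove Theorem~\ref{thm:log}. Lemma~\ref{lem:hump} shows that a small scale oscillation of size $\delta$ persists as a corner at larger scales. Proposition~\ref{prop:main} shows that such a corner changes the transversal slope by $c\delta^2$ each time the scale is multiplied by a fixed factor.

Corollary~\ref{cor:analytic} is deduced in Section~\ref{S:analytic}.

\begin{table}[h]
\centering
\begin{tabular}{l|r}
\hline
\textbf{Object}&\textbf{Symbol}\\
\hline
Coordinate vectors of $\R^2$, and the product $v_1w_2-v_2w_1$ & $e_1,e_2$; $v\wedge w$\\
Open ball of radius $r$ centered at the origin & $B_r$\\
Null coordinates, null frame, second derivatives along it & $y$, $\tau_i$, $\D_i$\\
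Frozen Hamiltonian and its local Legendre transform & $H_0$, $H_0^*$\\
Velocity at time $0$ and position at time $t$ of a characteristic & $a(x)$, $X_t(x)$\\
Oscillation of the gradient at scale $r$, see \eqref{eq:omega} & $\omega(r)$\\
\hline
\end{tabular}
\caption{Notation}
\end{table}

\section{Hamiltonians with a Saddle Point}\label{S:saddle}

In this section $H=H(p)$. Unless stated otherwise, $d=2$ and $\det D^2H(p_0)<0$. The null directions of $D^2H$ form two smooth transversal line fields near $p_0$, whose first integrals can be used as coordinates.

\begin{definition}\label{def:null}
Null coordinates are a local diffeomorphism $y\mapsto p(y)$, with $p(0)=p_0$, such that $\tau_i\defeq\pd_{y_i}p$ satisfies $D^2H[\tau_i,\tau_i]=0$ for $i=1,2$. We write $\pd_{y_i}^2p=\Gamma_i^1\tau_1+\Gamma_i^2\tau_2$, and fix a bound $\Lambda\geq1$ for all $|\Gamma_i^k|$. For a function $G$ of $p$, or equivalently of $y$, we set
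\[
\D_iG\defeq D_p^2G[\tau_i,\tau_i]=\pd_{y_i}^2G-\Gamma_i^1\,\pd_{y_1}G-\Gamma_i^2\,\pd_{y_2}G .
\]
\end{definition}

\begin{lemma}\label{lem:gen}
Let $G$ be smooth near $p_0$, with $\nabla_pG(p_0)=0$ and
\begin{equation}\label{eq:signs}
\D_1G>0>\D_2G\qquad\text{for }y\neq0 .
\end{equation}
Then there is a $C^1$ solution $u$ of \eqref{eq:HJ} near the origin such that $\nabla u(0,0)=p_0$ and $x=\nabla_pG(\nabla u(0,x))$.
\end{lemma}

\textit{Proof of Lemma~\ref{lem:gen}.}
\textbf{1.} Let $V$ be a small neighborhood of $p_0$ that $\nabla H$ maps diffeomorphically onto a disc. We claim that $\Phi_t\defeq\nabla_pG+t\nabla H$ is injective on $V$ for every $t\in\R$. For $\xi=\alpha_1\tau_1+\alpha_2\tau_2$, pairing with $\tau_1$ and $\tau_2$ gives
\[
\big(D_p^2G\,\xi\wedge D^2H\,\xi\big)\,(\tau_1\wedge\tau_2)=D^2H[\tau_1,\tau_2]\,\big(\alpha_1^2\,\D_1G-\alpha_2^2\,\D_2G\big).
\]
Hence $D_p^2G\,\xi\wedge D^2H\,\xi$ has a fixed strict sign for $\xi\neq0$ and $p\neq p_0$. Given $p\neq p'$ in $V$, set $b\defeq\nabla H(p')-\nabla H(p)$, and let $\gamma$ be the path from $p$ to $p'$ with $D^2H(\gamma)\dot\gamma=b$. Then
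\[
\big(\Phi_t(p')-\Phi_t(p)\big)\wedge b=\int_0^1D_p^2G\,\dot\gamma\wedge D^2H\,\dot\gamma\;\mathrm{d}s\neq0 .
\]

\textbf{2.} By invariance of domain, $(t,p)\mapsto(t,\Phi_t(p))$ is a homeomorphism of $\R\times V$ onto a neighborhood of the origin. Write its inverse as $(t,P(t,x))$ and define
\begin{equation}\label{eq:legendre}
u\defeq P\cdot x-G(P)-tH(P).
\end{equation}
Where $P\neq p_0$, the matrix $D_p^2G+tD^2H$ is indefinite by \eqref{eq:signs}, hence invertible. There $P$ is smooth, and $\nabla u=P$, $\pd_tu=-H(P)$. The remaining set is the line $x=t\nabla H(p_0)$. Since $u$ and $P$ are continuous, $u$ is $C^1$ across this line.
\qed

\subsection{Proof for a General Saddle Point}

\textit{Proof of Theorem~\ref{thm:saddle}.}
\textbf{1.} Let $\xi_1,\xi_2$ be orthonormal eigenvectors of $D^2H(p_0)$ with eigenvalues of opposite signs. Looking for $u=p_0\cdot x+v(t,\xi_1\cdot x,\xi_2\cdot x)$ reduces the statement to $d=2$.

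\textbf{2.} Set $\kappa\defeq1/(20\Lambda)$ and $g(s)\defeq e^{-\kappa/|s|}$, and define
\[
G\defeq g(y_1)(4y_1^2-y_2^2)-g(y_2)(4y_2^2-y_1^2).
\]
For $|s|\le\kappa/10$, the functions $g$, $|g'|=\kappa s^{-2}g$ and $g''=\kappa(\kappa-2|s|)s^{-4}g$ are nonnegative and increasing in $|s|$. Let $\mu\defeq\max(|y_1|,|y_2|)\in(0,\kappa/10]$. We have
\begin{align*}
\pd_{y_1}G&=g'(y_1)(4y_1^2-y_2^2)+8y_1g(y_1)+2y_1g(y_2),\\
\pd_{y_1}^2G&=g''(y_1)(4y_1^2-y_2^2)+16y_1g'(y_1)+8g(y_1)+2g(y_2).
\end{align*}
The first line gives $|\pd_{y_1}G|\le5\kappa g(\mu)$. In the second line, the last three terms add up to at least $2g(\mu)$. The remaining term is negative only if $|y_1|<\mu/2$, and then its size is at most
\[
\mu^2g''(\mu/2)\le16\kappa^2\mu^{-2}g(\mu)^2\le g(\mu),
\]
because $\kappa/\mu\geq10$. Thus $\pd_{y_1}^2G\geq g(\mu)$. Since $G$ is antisymmetric in $(y_1,y_2)$, also $|\pd_{y_2}G|\le5\kappa g(\mu)$ and $\pd_{y_2}^2G\le-g(\mu)$. Therefore $\D_1G\geq g(\mu)/2$ and $\D_2G\le-g(\mu)/2$.

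\textbf{3.} Let $u$ be given by Lemma~\ref{lem:gen}. If $\nabla u(0,x)=p(y)$ with $x\neq0$, then $|x|=|\nabla_pG|\le Ce^{-\kappa/\mu}$. Hence $|\nabla u(0,x)-p_0|\geq c\mu\geq c'/\log(1/|x|)$ for small $x$.
\qed

\subsection{Proof for Degenerate Saddle Points}

\textit{Proof of Theorem~\ref{thm:quartic}.}
\textbf{1.} At $p=0$ we have $|D^2H_*[\xi,\xi]|+|D^4H_*[\xi,\xi,\xi,\xi]|>0$ for all unit $\xi$. This persists on a small disc $B$ and for $H$ close to $H_*$, and it excludes segments.

Let $n_1=(1,\ast)$ and $n_2=(\ast,1)$ be the null vectors of $D^2H(p)$, and set
\[
k_i\defeq-\frac{D^3H[n_i,n_i,n_i]}{2D^2H[n_1,n_2]} .
\]
For $H_*$ one finds $k_1=3p_2-\frac32p_1+O(|p|^2)$ and $k_2=3p_1-\frac32p_2+O(|p|^2)$. For $H$ close to $H_*$, the map $(k_1,k_2)$ is $C^1$-close to this one, so it vanishes at a point $p_0$ near $0$. Take null coordinates centered at $p_0$ with $\tau_i(0)=n_i(p_0)$. Differentiating $D^2H[\tau_i,\tau_i]=0$ in $y_i$ shows that $\Gamma_1^2$ and $\Gamma_2^1$ are positive multiples of $k_1$ and $k_2$. Therefore, for small $y\neq0$,
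\begin{equation}\label{eq:concave}
y_2\,\Gamma_1^2>0\quad\text{if }|y_1|\le|y_2|,\qquad\qquad y_1\,\Gamma_2^1>0\quad\text{if }|y_2|\le|y_1| .
\end{equation}

\textbf{2.} Let $f$ be smooth and even, with $f''(s)$ positive for $s\neq0$ and nondecreasing in $|s|$. Then $|f'(s)|\le|s|f''(s)$. For $G\defeq f(y_1)-f(y_2)$ we have
\[
\D_1G=f''(y_1)-\Gamma_1^1f'(y_1)+\Gamma_1^2f'(y_2).
\]
If $|y_2|\le|y_1|$, this is at least $(1-2\Lambda|y_1|)f''(y_1)$. If $|y_1|<|y_2|$, the first two terms have a nonnegative sum and the third is positive by \eqref{eq:concave}. The same argument applies to $-\D_2G$. So \eqref{eq:signs} holds on a square $(-\rho,\rho)^2$ that does not depend on $f$.

In the solution of Lemma~\ref{lem:gen} we have $|x|\le Cf''(\mu)$ and $|\nabla u(0,x)-p_0|\geq c\mu$, where $\mu=\max(|y_1|,|y_2|)$ and $c,C$ do not depend on $f$. Choosing $f$ so flat at $0$ that $\varpi(Cf''(s))\le cs$ for $s>0$ proves (a).

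\textbf{3.} Now take $f(s)\defeq-\log(\rho^2-s^2)$ and $V\defeq p((-\rho,\rho)^2)$, with $\rho$ small. Then \eqref{eq:signs} holds at $y=0$ as well, and $|\nabla_pG|\to\infty$ at $\pd V$. Hence each $\Phi_t:V\to\R^2$ is a proper local diffeomorphism, and so a diffeomorphism. Formula \eqref{eq:legendre} gives a smooth entire solution $u$ whose gradient has range $V$. This proves (b).

\textbf{4.} A subsequence of the smooth solutions $u(jt,jx)/j$ converges locally uniformly to a Lipschitz function $u_\infty$, which is then a viscosity solution in both time directions. Set $p_\pm\defeq p(\pm\rho,0)$ and $\nu_\pm\defeq\nabla_py_1(p_\pm)$. We evaluate \eqref{eq:legendre} at $t=0$, $y=(\pm s,0)$ and let $s\to\rho$. Since $f(s)=o(f'(s))$, we get
\[
u_\infty(0,\pm\sigma\nu_\pm)=\pm\sigma\,\nu_\pm\cdot p_\pm\qquad\text{for }\sigma\geq0 .
\]
If $u_\infty(0,\cdot)$ had a gradient $\bar p$ at $0$, then $|\bar p-p_0|\le C\rho$ and $\nu_\pm\cdot(p_\pm-\bar p)=0$. This would give $\nabla_py_1(p_0)\cdot(p_+-p_-)=O(\rho^2)$, whereas the left side equals $2\rho+O(\rho^2)$. This proves (c).
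\qed

\section{Three-Jet Nondegenerate Planar Case}\label{S:log}

We rely on the fact that $C^1$ solutions are generated by characteristics, without any convexity.

\begin{recall}\label{rec:char}
Let $H$ be smooth and let $u\in C^1(\Omega)$ solve \eqref{eq:HJ}. Let $(X,P)$ solve $\dot X=\nabla_pH$, $\dot P=-\nabla_xH$. If $P(t)=\nabla u(t,X(t))$ at one time, then the same holds as long as $(t,X(t))$ stays in $\Omega$.
\end{recall}

This goes back to Pli\'s \cite{Plis}. It is also the involutivity theorem \cite[Theorem~6.5.4 and Proposition~6.5.2]{KS}, applied to the constant sheaf on the hypograph of $u$.

Let $u$ be as in Theorem~\ref{thm:log}. Replacing it with $u(z_0+\varrho z)/\varrho$, we may assume that it is defined on the unit ball. Fix a point $\bar z\in B_{1/4}$ and move it to the origin. Then subtract an affine function from $u$, pass to a moving frame, and make a linear change of $x$ that sends the null directions to the axes. We obtain a solution near the origin with
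\[
u(0)=0,\qquad\nabla u(0)=0,\qquad|\nabla u|\le\delta_*,
\]
for a Hamiltonian such that
\begin{equation}\label{eq:normal}
H_0(p)\defeq H(0,p)=p_1p_2+O(|p|^3),\qquad|\pd_1^3H_0(0)|\geq c,\qquad|\pd_2^3H_0(0)|\geq c .
\end{equation}
The size of the domain, the $C^4$ norm of $H$ and all constants $c,C$ in this section are controlled independently of $u$, $\varrho$ and $\bar z$. The number $\delta_*=C\delta_0$ is taken as small as needed.

The Legendre transform $H_0^*(\nabla H_0(p))\defeq p\cdot\nabla H_0(p)-H_0(p)$ is smooth near $0$. For a vector $v$, and $\xi\defeq(v_2,v_1)$, we have $D^2H_0^*(0)[v,v]=2v_1v_2$ and $D^3H_0^*(0)[v,v,v]=-D^3H_0(0)[\xi,\xi,\xi]$. By \eqref{eq:normal} it follows that
\begin{equation}\label{eq:dual}
|D^2H_0^*(b)[v,v]|+|D^3H_0^*(b')[v,v,v]|\geq c\qquad\text{for }|v|=1,\quad|b|,|b'|\le c .
\end{equation}

Set $a(x)\defeq\nabla H_0(\nabla u(0,x))$, and let $X_t(x)$ be the characteristic through $(0,x)$. By Recall~\ref{rec:char} and uniqueness for ordinary differential equations, $X_t$ is continuous and injective. Moreover, if $|x|,|t|\le\eta\le c$, then
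\begin{equation}\label{eq:char}
\begin{gathered}
|\nabla u(t,X_t(x))-\nabla u(0,x)|+|\pd_tX_t(x)-a(x)|\le C\eta,\\
|u(t,X_t(x))-u(0,x)-tH_0^*(a(x))|\le C\eta|t| .
\end{gathered}
\end{equation}

\subsection{Almost Monotonicity along Lines}

Two characteristics with different velocities pass each other on a definite side. For straight lines this sign is familiar from the theory of skew fibrations, see e.g.\ \cite{Harrison}.

\begin{lemma}\label{lem:link}
There is a constant $C_1$ with the following property. For $0<\eta\le c$, on the set of pairs $x,y\in\overline{B}_{\eta^2}$ with $|a(x)-a(y)|\geq C_1\eta$, there is a continuous function $\beta$ that never vanishes and satisfies
\[
\big|\beta(x,y)-(x-y)\wedge(a(x)-a(y))\big|\le\tfrac12C_1\eta\,|x-y| .
\]
In particular, if $x_2=y_2$ and $|a_2(x)-a_2(y)|\geq C_1\eta$, then $\beta(x,y)$ has the sign of $(x_1-y_1)(a_2(x)-a_2(y))$.
\end{lemma}

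\textit{Proof of Lemma~\ref{lem:link}.}
Set $b\defeq a(x)-a(y)$ and $Y(t)\defeq X_t(x)-X_t(y)$. By \eqref{eq:char}, $|\dot Y-b|\le C\eta$ for $|t|\le\eta$. If $C_1$ is large, then $\dot Y\cdot b\geq|b|^2/2$, so $Y\cdot b$ has exactly one zero $t_*$ in $[-\eta,\eta]$. It depends continuously on $(x,y)$, and $|t_*|\le2|x-y|/|b|$.

Define $\beta\defeq Y(t_*)\wedge b$. The vector $Y(t_*)$ is nonzero and orthogonal to $b$, so $\beta\neq0$. Finally,
\[
|\beta-(x-y)\wedge b|\le C\eta|t_*||b|\le2C\eta|x-y| ,
\]
with $C$ independent of $C_1$.
\qed

\medskip
The last step of the next proof joins two points by characteristics with several different speeds. Chains of this kind are used for scalar conservation laws in \cite{Marconi,ACCM}. Here we compare the actions along them.

\begin{lemma}\label{lem:hump}
Let $0<\ell\le c$, and let $y^-,y^0,y^+\in\overline{B}_\ell$ lie in this order, from left to right, on a horizontal line. Then
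\[
\min\{a_2(y^-),a_2(y^+)\}-C\ell^{1/15}\le a_2(y^0)\le\max\{a_2(y^-),a_2(y^+)\}+C\ell^{1/15}.
\]
\end{lemma}

\textit{Proof of Lemma~\ref{lem:hump}.}
We prove the upper bound. The lower bound follows in the same way, with $-a_2$ in place of $a_2$. Set
\[
\eta\defeq\ell^{1/3},\qquad L\defeq\eta^2,\qquad m\defeq a_2(y^0),\qquad\eps\defeq m-\max\{a_2(y^-),a_2(y^+)\},
\]
so that $\ell=\eta L$ and $\eps\le1$. We must show that $\eps^5\le C\eta$. We may assume that $\eps>0$ and that $\eta/\eps^2$ is smaller than any given constant. Let $W$ be the path component of $y^0$ in $\{x\in\overline{B}_L:a_2(x)\geq m-\eps/2\}$.

\textbf{1.} \emph{The set $W$ reaches $\pd B_L$.}
By invariance of domain, $F\defeq X_\eta\cdot e_2$ has no local maximum in $B_{2L}$. So the component of $y^0$ in the open set $\{x\in B_{2L}:F(x)>F(y^0)-\eta^2\}$ is not contained in $B_L$. By \eqref{eq:char}, $|F/\eta-a_2|\le C\eta$. Hence there is a path in $\overline{B}_L$ from $y^0$ to a point $x^*\in\pd B_L$ along which $a_2\geq m-C\eta$. In particular $x^*\in W$.

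\textbf{2.} \emph{The set $W$ is thin.}
Choose $y^A,y^B$ on the segment $[y^0,y^+]$ with $a_2(y^A)=m-\frac78\eps$ and $a_2(y^B)=m-\frac34\eps$. Let $y'$ be either of them. By Lemma~\ref{lem:link}, $\beta(y^-,y')>0>\beta(y^0,y')$. Since $\beta$ never vanishes, $\beta(\cdot,y')$ cannot be defined on all of $[y^-,y^0]$. Thus there is $y\in[y^-,y^0]$ with $|a(y)-a(y')|<C_1\eta$.

Both $\beta(\cdot,y)$ and $\beta(\cdot,y')$ are defined on $W$. At $y^0$, and therefore on all of $W$, the first is positive and the second is negative. At $x\in W$, both differ from $x\wedge(a(x)-a(y'))$ by at most $C\eta L$. It follows that
\begin{equation}\label{eq:thin}
\big|x\wedge(a(x)-a(y'))\big|\le C\eta L\qquad\text{for }x\in W,\quad y'\in\{y^A,y^B\}.
\end{equation}
By subtraction, $|x\wedge(a(y^A)-a(y^B))|\le C\eta L$ on $W$. So $W$ lies within distance $C\eta L/\eps$ of a line through the origin.

\textbf{3.} \emph{Four almost collinear velocities near $x^*$.}
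By Step 2, moving along $\pd B_L$ from $x^*$ we leave $W$ within length $C\eta L/\eps$. Hence there are $x^1,\dots,x^4\in W$ with
\[
a_2(x^j)=m-j\eps/8,\qquad|x^j-x^*|\le C\eta L/\eps .
\]
Set $v\defeq x^*/L$ and $b\defeq a(y^A)$. By \eqref{eq:thin},
\[
a(x^j)=b+\mu_jv+O(\eta/\eps),\qquad\mu_j\defeq v\cdot(a(x^j)-b).
\]
Comparing second components, we see that $|\mu_j|\geq\eps/10$ and $|\mu_i-\mu_j|\geq\eps/10$ for $i\neq j$.

\textbf{4.} \emph{Comparison of the actions.}
Let $t_j\defeq-L/\mu_j$, so that $|t_j|\le10L/\eps\le\eta$. By \eqref{eq:char},
\[
|X_{t_j}(y^A)-X_{t_j}(x^j)|\le C\eta L/\eps^2 .
\]
Since $u$ is Lipschitz, the second line of \eqref{eq:char} gives
\[
u(0,y^A)+t_jH_0^*(b)=u(0,x^j)+t_jH_0^*(b+\mu_jv)+O(\eta L/\eps^2).
\]
With $\sigma\defeq u(0,x^*)/L$, this becomes
\[
H_0^*(b+\mu_jv)=H_0^*(b)+\sigma\mu_j+O(\eta/\eps^2),\qquad j=1,\dots,4 .
\]
So the second and third divided differences of $\mu\mapsto H_0^*(b+\mu v)$ at these nodes are $O(\eta/\eps^5)$. By the mean value theorem and \eqref{eq:dual}, $c\le C\eta/\eps^5$.
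\qed

\subsection{Growth of the Oscillation}

We measure the oscillation of the gradient by
\begin{equation}\label{eq:omega}
\omega(r)\defeq\max_{|x|\le r}|\nabla u(0,x)|\le\delta_* .
\end{equation}
The core of the proof is a bound on the range of scales over which $\omega$ can fail to double.

\begin{proposition}\label{prop:main}
There is a constant $C_2$ such that, if $0<r<R\le\delta^{30}$ and $0<\delta\le\omega(r)\le\omega(R)\le2\delta$, then $\log(R/r)\le C_2/\delta$.
\end{proposition}

\textit{Proof of Proposition~\ref{prop:main}.}
We may assume $r\le\delta^4R$. Recall that $\delta\le\delta_*$ is small.

\textbf{1.} \emph{A corner at all scales.}
After exchanging the axes if necessary, there is $\bar x\in\overline{B}_r$ with $|\pd_1u(0,\bar x)|\geq\delta/2$. Set $\lambda_0\defeq\pd_1u(0,\bar x)/2$. For $r/\delta\le\ell\le R/2$, let
\[
m_\pm(\ell)\defeq\pm u(0,\pm\ell e_1)/\ell .
\]
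Let $x\in\overline{B}_r$. The mean of $\pd_1u(0,\cdot)$ on the segment from $x$ to $x\pm\ell e_1$ is $m_\pm(\ell)+O(\delta^2)$, and it is attained at an interior point. On $\overline{B}_R$ we have $a_2=\pd_1u(0,\cdot)+O(\delta^2)$ by \eqref{eq:normal}. Since $R^{1/15}\le\delta^2$, Lemma~\ref{lem:hump} shows that $\pd_1u(0,x)$ lies between $m_-(\ell)$ and $m_+(\ell)$, up to $C\delta^2$.

Taking $x=0$ and $x=\bar x$, we find that one of $m_\pm(\ell)$ is at least $\lambda_0+\delta/5$ and the other is at most $\lambda_0-\delta/5$. By continuity, their order does not depend on $\ell$. The symmetry $u\mapsto-u(-t,-x)$ preserves $H_0$ and exchanges $m_+$ with $m_-$. So we may assume $m_+>m_-$, and then
\begin{equation}\label{eq:corner}
u(0,x_1,0)\geq\lambda_0x_1+\frac{\delta}{5}|x_1|-4r\qquad\text{for }|x_1|\le R/2 .
\end{equation}
The symmetry $u\mapsto u(-t,x_1,-x_2)$ replaces $H_0$ with $-H_0(p_1,-p_2)$, and it preserves \eqref{eq:normal} and \eqref{eq:corner}. So we may also assume
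\begin{equation}\label{eq:cubic}
\pd_1^3H_0(0)\le-c .
\end{equation}

\textbf{2.} \emph{A partial Legendre transform.}
We work in the box $|t|\le R$, $|x_1|\le R/4$, $|x_2|\le\delta R$. For such $t$ we have $|X_t(x)-x|\le C\delta R$ on $\overline{B}_R$. By Brouwer's theorem, every point of the box lies on a characteristic issued from $\overline{B}_R$. Thus $|\nabla u|\le3\delta$ and $|\pd_tu|\le C\delta^2$ in the box, and so $|u(t,x_1,x_2)-u(0,x_1,0)|\le C\delta^2R$.

For $\lambda\in I\defeq[\lambda_0-\delta/10,\lambda_0+\delta/10]$ define
\[
\phi(t,\lambda,s)\defeq\min_{|x_1|\le R/4}\big(u(t,x_1,s)-\lambda x_1\big).
\]
This function is concave in $\lambda$. By \eqref{eq:corner}, the minimum is never attained at $x_1=\pm R/4$.

\textbf{3.} \emph{Affine lower bounds propagate in both time directions.}
Fix $\nu=C\delta^2$ such that $|\pd_2H_0(p)-p_1|\le\nu$ whenever $|p_1|,|p_2|\le5\delta$. For $\lambda\in I$ and $|q|\le5\delta$, set
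\[
\psi(t,s)\defeq\phi(t,\lambda,s)-qs+tH_0(\lambda,q).
\]
Given $t_0$ and $(t_1,s_1)$, consider the triangle
\[
T\defeq\big\{(t,s):t\text{ lies between }t_0\text{ and }t_1,\ \ |s-s_1-\lambda(t-t_1)|\le\nu|t-t_1|\big\}.
\]
We claim that, if $T$ lies in the domain of $\psi$, then
\begin{equation}\label{eq:haar}
\psi(t_1,s_1)\geq\min_{(t_0,s)\in T}\psi(t_0,s)-\delta^4|t_1-t_0| .
\end{equation}
This is Haar's classical argument, see \cite[Chapter~VI]{Hartman}. Assume $t_0<t_1$, the other case being symmetric. Let $w\defeq u-\lambda x_1-qx_2+tH_0(\lambda,q)$, and minimize $w+\delta^4t$ over $(t,x_2)\in T$, $|x_1|\le R/4$. At a minimum point $\pd_1w=0$, by Step 2. If $t>t_0$ at this point, we can move from it inside $T$ in both directions $-(1,\lambda\pm\nu)$. Therefore
\[
\pd_tw+\lambda\pd_2w\le-\nu|\pd_2w|-\delta^4 .
\]
On the other hand, \eqref{eq:HJ} gives
\[
\pd_tw+\lambda\pd_2w=H_0(\lambda,q)-H_0(\lambda,q+\pd_2w)+\lambda\pd_2w+O(R)\geq-\nu|\pd_2w|-CR .
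\]
These are incompatible, since $CR<\delta^4$. So the minimum is attained at $t=t_0$, which proves \eqref{eq:haar}.

\textbf{4.} \emph{Transfer between neighboring values of $\lambda$.}
For $\lambda\in I$ and $0<S\le\delta^2R$, let $\mathcal{A}(\lambda,q,S)$ denote the statement
\[
\phi(0,\lambda,s)\geq qs-4r\qquad\text{for all }s\in[0,S].
\]
By \eqref{eq:corner}, $\mathcal{A}(\lambda,-2\delta,S)$ always holds. Let $|h|=\delta/30$, $\lambda\pm h\in I$ and $|q_\pm|\le5\delta$. We claim that $\mathcal{A}(\lambda+h,q_+,S)$ and $\mathcal{A}(\lambda-h,q_-,S)$ together imply
\begin{equation}\label{eq:transfer}
\mathcal{A}\Big(\lambda,\ q_++\frac h2\,\pd_1^2H_0(\lambda,q_+)-C\delta|q_+-q_-|-C\delta^3,\ \frac S2\Big).
\end{equation}

Fix $s\in[0,S/2]$ and set
\[
t\defeq-\frac{\operatorname{sgn}(h)\,s}{|h|+2\nu},\qquad\bar q\defeq\frac{q_++q_-}{2},\qquad k\defeq\frac{q_+-q_-}{2}.
\]
Then $|t|\le15\delta R$, and all the triangles below lie in the domain of $\phi$. Let $|s'-s-\lambda t|\le\nu|t|$. Since $|ht|+2\nu|t|=s$, the two triangles with vertex $(t,s')$, slopes $\lambda\pm h$ and $t_0=0$ have their bases in $[0,2s]$. So \eqref{eq:haar} gives
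\[
\phi(t,\lambda\pm h,s')\geq q_\pm s'-tH_0(\lambda\pm h,q_\pm)-4r-\delta^4|t| .
\]
By concavity, $\phi(t,\lambda,s')$ is at least the average of the two right sides. These points $s'$ form the base of the triangle with vertex $(0,s)$, slope $\lambda$ and $t_0=t$. Applying \eqref{eq:haar} to it, with $q=\bar q$, we obtain
\[
\phi(0,\lambda,s)\geq\bar qs-tE-4r-2\delta^4|t|,\qquad
E\defeq\frac{H_0(\lambda+h,q_+)+H_0(\lambda-h,q_-)}{2}-H_0(\lambda,\bar q).
\]
By Taylor's formula and \eqref{eq:normal},
\[
E=hk+\tfrac12h^2\,\pd_1^2H_0(\lambda,q_+)+O(\delta^2|k|+\delta^4).
\]
Since $-t=(1+O(\delta))\,s/h$ and $\bar q+k=q_+$, this proves \eqref{eq:transfer}.

\textbf{5.} \emph{Removing the second hypothesis.}
Suppose that $\mathcal{A}(\lambda+h,q,S)$ holds, with $|q|\le4\delta$ and $\lambda+h,\lambda-2h\in I$. Using \eqref{eq:transfer} twice with $q_-=-2\delta$, we obtain first $\mathcal{A}(\lambda,q-C\delta^2,S/2)$ and then $\mathcal{A}(\lambda-h,q-2C\delta^2,S/4)$. A third application, now with $|q_+-q_-|\le2C\delta^2$, shows that
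\begin{equation}\label{eq:fine}
\mathcal{A}(\lambda+h,q,S)\quad\Longrightarrow\quad\mathcal{A}\Big(\lambda,\ q+\frac h2\,\pd_1^2H_0(\lambda,q)-C\delta^3,\ \frac S8\Big).
\end{equation}

\textbf{6.} \emph{A round trip gains $c\delta^2$.}
Let $Q(S)$ be the largest $q$ for which $\mathcal{A}(\lambda_0,q,S)$ holds. Since $\phi(0,\lambda_0,S)\le u(0,0,S)\le2\delta S$, we have
\begin{equation}\label{eq:range}
-2\delta\le Q(S)\le3\delta\qquad\text{for }4r/\delta\le S\le\delta^2R .
\end{equation}
For such $S$, let $q\defeq Q(S)$ and $h_0\defeq\delta/30$. We use \eqref{eq:fine} with $h=-h_0$ to pass from $\lambda_0$ to $\lambda_0+h_0$, which changes $q$ by $O(\delta^2)$. We then use it with $h=h_0$ to return to $\lambda_0$. By \eqref{eq:cubic},
\[
Q(S/64)\geq q-\frac{h_0}{2}\Big(\pd_1^2H_0(\lambda_0+h_0,q)-\pd_1^2H_0(\lambda_0,q)\Big)-C\delta^3\geq Q(S)+c\delta^2 .
\]
In view of \eqref{eq:range}, at most $C/\delta$ such steps fit between $\delta^2R$ and $4r/\delta$. Hence $\log(R/r)\le C/\delta+C\log(1/\delta)$.
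\qed

\medskip
\textit{Proof of Theorem~\ref{thm:log}.}
Let $r\le c$ and $\delta\defeq\omega(r)>0$. Define $r_0\defeq r$ and $r_{j+1}\defeq r_j\exp\big(2C_2/(2^j\delta)\big)$, so that $r_j\le re^{4C_2/\delta}$ for all $j$.

If $re^{4C_2/\delta}\le\delta^{30}$, then Proposition~\ref{prop:main} gives $\omega(r_j)\geq2^j\delta$ for every $j$, by induction. This contradicts $\omega\le\delta_*$. Therefore
\[
\log(1/r)\le4C_2/\delta+30\log(1/\delta)\le C/\delta,\qquad\text{that is,}\qquad\omega(r)\le\frac{C}{\log(1/r)} .
\]
Following the characteristic through a point $z$ to time $0$, we get $|\nabla u(z)|\le\omega(C|z|)+C|z|$ for $|z|\le c$. Undoing the normalization proves the theorem when $|z-z'|\le c\varrho$. For the other pairs it follows from $|\nabla u-p_0|\le\delta_0$.

The restriction $\varrho\le\delta_0$ was used only to make \eqref{eq:normal} and the bounds on $H$ uniform in $\bar z$ and $\varrho$. It is not needed when $H=H(p)$.
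\qed

\begin{example}
The Hamiltonian $H(p)=p_1p_2+p_1^3+p_2^3$ satisfies Assumption~\ref{ass:3jet} at $p_0=0$. Among its $C^1$ solutions with small gradient, those that depend on one space direction have H\"older continuous gradient, by the one-dimensional theory. For general ones the optimal modulus is $1/\log(1/r)$. Letting $\varrho\to\infty$ in Theorem~\ref{thm:log} shows that the entire ones are affine, in contrast with Theorem~\ref{thm:quartic}(b).
\end{example}

\section{Analytic Hamiltonians}\label{S:analytic}

\begin{lemma}\label{lem:semi}
Let $d\geq2$ and let $H:\R^d\to\R$ be real analytic. Suppose that $H$ is affine on no segment and that $D^2H$ is semidefinite at every point. Then $H$ is strictly convex or strictly concave.
\end{lemma}

\textit{Proof of Lemma~\ref{lem:semi}.}
It suffices to show that $\Delta H$ does not take both signs. Suppose that it does. Strata of codimension at least two do not disconnect $\R^d$, so $\Delta H$ changes sign across a connected piece $\Sigma$ of an analytic hypersurface. On $\Sigma$ the Hessian is semidefinite and trace free, hence zero.

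After subtracting an affine function and shrinking $\Sigma$, we can write $H=\rho^mg$. Here $\rho$ is the signed distance from $\Sigma$, $g$ does not vanish, and $m\geq3$ is odd. Let $\xi$ be tangent to $\Sigma$ at $\bar p$. Along the normal line through $\bar p$,
\[
D^2H[\xi,\xi]=m\rho^{m-1}g(\bar p)\,D^2\rho(\bar p)[\xi,\xi]+O(|\rho|^m).
\]
The left side is nonnegative on one side of $\Sigma$ and nonpositive on the other, while $m-1$ is even. Thus $D^2\rho(\bar p)[\xi,\xi]=0$. So $\Sigma$ is flat and $H$ is affine on it, a contradiction.
\qed

\medskip
\textit{Proof of Corollary~\ref{cor:analytic}.}
\textbf{1.} Suppose that all $C^1$ solutions have locally H\"older gradients. By \eqref{eq:wave}, $H$ is affine on no segment. By Theorem~\ref{thm:saddle}, $D^2H$ is everywhere semidefinite. Lemma~\ref{lem:semi} applies.

\textbf{2.} The converse is the usual argument for convex Hamiltonians \cite{CS}. Reversing time if necessary, assume that $H$ is strictly convex. The \L ojasiewicz inequality gives, on each ball,
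\[
(\nabla H(p)-\nabla H(q))\cdot(p-q)\geq c|p-q|^k
\]
for some $k\geq2$. So the convex conjugate $H^*$ is of class $C^{1,\alpha}$, with $\alpha=1/(k-1)$, near each point of the image of that ball under $\nabla H$.

Let $a\defeq\nabla H(\nabla u(t,x))$, and let $T>0$ be small. We integrate the inequality $\pd_tu+b\cdot\nabla u\le H^*(b)$ along the segments joining $(t,x+h)$ to $(t\pm T,x\pm Ta)$. By Recall~\ref{rec:char}, equality holds when $h=0$. Hence
\[
T\big(H^*(a)-H^*(a-h/T)\big)\le u(t,x+h)-u(t,x)\le T\big(H^*(a+h/T)-H^*(a)\big).
\]
It follows that $|u(t,x+h)-u(t,x)-\nabla u(t,x)\cdot h|\le C|h|^{1+\alpha}$, locally uniformly. Thus $\nabla u$ is H\"older continuous in $x$. Being constant along characteristics, it is H\"older continuous in $t$ as well.
\qed

\begin{thebibliography}{99}

\bibitem{ACCM} F.~Ancona, L.~Caravenna, A.~J.~Cliffe and E.~Marconi, \emph{On the regularity of continuous solutions to multidimensional scalar conservation laws with $L^\infty$ source}, arXiv preprint, 2025.

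\bibitem{BCJS} E.~N.~Barron, P.~Cannarsa, R.~Jensen and C.~Sinestrari, \emph{Regularity of Hamilton--Jacobi equations when forward is backward}, Indiana Univ. Math. J., 48 (1999).

\bibitem{CS} P.~Cannarsa and C.~Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{CMP} L.~Caravenna, E.~Marconi and A.~Pinamonti, \emph{H\"older regularity of continuous solutions to balance laws and applications in the Heisenberg group}, SIAM J. Math. Anal., 57 (2025).

\bibitem{Dafermos} C.~M.~Dafermos, \emph{Continuous solutions for balance laws}, Ric. Mat., 55 (2006).

\bibitem{Fathi} A.~Fathi, \emph{Regularity of $C^1$ solutions of the Hamilton--Jacobi equation}, Ann. Fac. Sci. Toulouse Math., 12 (2003).

\bibitem{Harrison} M.~Harrison, \emph{Skew flat fibrations}, Math. Z., 282 (2016).

\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

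\bibitem{Herman1} M.~R.~Herman, \emph{In\'egalit\'es ``a priori'' pour des tores lagrangiens invariants par des diff\'eomorphismes symplectiques}, Publ. Math. IH\'ES, 70 (1989).

\bibitem{Herman2} M.~R.~Herman, \emph{Dynamics connected with indefinite normal torsion}, in Twist Mappings and Their Applications, IMA Vol. Math. Appl. 44, Springer, 1992.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{Lions} P.-L.~Lions, \emph{Generalized Solutions of Hamilton--Jacobi Equations}, Pitman, 1982.

\bibitem{Marconi} E.~Marconi, \emph{On the structure of weak solutions to scalar conservation laws with finite entropy production}, Calc. Var. Partial Differential Equations, 61 (2022).

\bibitem{Nek} N.~N.~Nekhoroshev, \emph{An exponential estimate of the time of stability of nearly-integrable Hamiltonian systems}, Russian Math. Surveys, 32 (1977).

\bibitem{Plis} A.~Pli\'s, \emph{Characteristics of non-linear partial differential equations}, Bull. Acad. Polon. Sci. Cl. III, 2 (1954).

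\bibitem{Roos} V.~Roos, \emph{Non-existence of global characteristics for viscosity solutions}, arXiv:1807.01038.

\bibitem{TY} H.~V.~Tran and Y.~Yu, \emph{Pathological viscosity solutions of Hamilton--Jacobi equations}, arXiv:2610.05736.

\end{thebibliography}

\end{document}
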